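# Shocks beyond cusp singularities in Hele-Shaw flow: existence and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hele-Shaw flow without surface tension generically ends at a (2,3) cusp. Lee, Teodorescu and Wiegmann continued a self-similar model of this cusp by a weak solution with two shocks. They conjectured that the ratio of the growth rates of the capacity after and before this event is universal. We prove this for every flow whose critical boundary is analytically parametrized, with no assumption of algebraicity or symmetry. The weak solution exists, is unique, and is a convergent series in the square root of time. We also continue the flow through every cusp $(2,4k-1)$. There are exactly $k$ self-similar elliptic Krichever–Boutroux curves with a complex pair of branch points, labelled by zeros of a Legendre polynomial. For $k\ge2$ at least two of them give admissible shocks, so uniqueness holds only at the generic cusp.

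## I. Introduction

In a Hele-Shaw cell, a viscous fluid fills the exterior $\tilde D_t$ of a planar domain $D_t$ and is drained at infinity. Without surface tension its boundary moves by the Darcy law
$$v_n=-\partial_np,\qquad \Delta p=0\ \text{in }\tilde D_t,\qquad p|_{\partial D_t}=0,\qquad p\sim-\tfrac12\log|z|. \tag{1}$$
Solutions typically form a cusp $y^2\sim x^{2l+1}$ in finite time [5]. For even $l$ the flow can pass through the cusp [6]. For odd $l$, which includes the generic case $l=1$, there is no classical continuation.

Lee, Teodorescu and Wiegmann [1] proposed to continue the flow by an evolving complex curve with imaginary periods. Its branch cuts in the fluid are shocks. They formulated this weak solution for algebraic domains and computed it for the self-similar model of the (2,3) cusp. In that model the growth rate of the capacity changes at the cusp by the factor $\eta=0.91522\ldots$. They conjectured that this factor is the same in every flow. Their later papers [2,3] develop the model and relate it to Painlevé I.

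Kuijlaars and Tovbis [4] constructed the weak solution rigorously for one family of domains, the symmetric hypotrochoid, and compared it perturbatively with the model. The classical approach to a cusp was studied in [7], and rigorously for algebraic (2,3) cusps in [8]. General existence theorems for curves with imaginary periods are also known [9–11]. They concern polynomial or algebraic data and do not determine the genus or the shock graph at a given cusp.

We obtain the following.

- Every analytically parametrized critical domain with a (2,3) cusp has a unique weak continuation, and the conjectured ratio holds for it.
- Every such domain with a $(2,4k-1)$ cusp has a continuation with two shocks. The capacity ratio depends only on the self-similar profile.
- For $k\ge2$ the continuation is not unique.

The paper has three parts. Section II formulates the weak solution without algebraicity and states the results. Section III finds the self-similar solutions. Section IV inserts them into an arbitrary domain and computes the capacity.

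## II. Weak form of Hele-Shaw flow near a cusp

### A. The critical domain

Time is counted from the critical moment. We write $f^*(w)=\overline{f(1/\bar w)}$, and likewise for differentials.

Assume that $\tilde D_0$ is the image of $|w|>1$ under a conformal map $z_0$ fixing infinity, which extends holomorphically across the unit circle and is injective on it. Cusps are the zeros of $z_0'$ on the circle, and these zeros are simple. Until Sec. IV F we assume there is only one. We place it at $w=1$, $z=0$, pointing along the positive real axis.

Put $S_0=z_0^*$ and define a local parameter by $z_0+S_0=2\zeta^2$. Then $\zeta^*=-\zeta$, and we choose the sign so that $\log w=\lambda\zeta+O(\zeta^2)$ with $\lambda>0$. With $X=\zeta^2$,
$$z_0=X-A_0(X)-\zeta B_0(X),\qquad S_0=X+A_0(X)+\zeta B_0(X). \tag{2}$$
Here $A_0=O(X^2)$ has imaginary coefficients and $B_0=\beta X^l+\cdots$ has real ones. The cusp has type $(2,2l+1)$. Throughout,
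$$l=2k-1,\qquad \nu=l+\tfrac32 .$$
The orientation of the boundary then forces $\beta>0$.

### B. Real curves and shocks

Fix $\rho>1$ close to $1$, and then a small $r>0$. Let $\Delta$ be the neighbourhood of $w=1$ on which $|z_0|<r/2$, and let $E=\{|w|>1/\rho\}\setminus\overline\Delta$.

A *curve at time $t$* is specified by a holomorphic function $\sigma$ on $E$, with small supremum norm $\|\sigma\|$ and with $\sigma=t/z_0+O(w^{-2})$ at infinity. This expresses the draining rate and the conservation of harmonic moments. Along the boundary, the curve is the graph $(z,S)=(z_0,S_0+\sigma)$. Near the cusp, this graph must extend to
$$(S-\mathcal A(z))^2=\mathcal B(z),\qquad |z|<r, \tag{3}$$
with holomorphic $\mathcal A,\mathcal B$. For $\sigma=0$ we have $\mathcal A_0=z+O(z^2)$ and $\mathcal B_0=4\beta^2z^{2l+1}(1+O(z))$.

A *weak solution* is a family of curves, with $\|\sigma\|\to0$ as $t\to0$, that satisfies the conditions of [1]:

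1. The curve is real, that is, invariant under $(z,S)\mapsto(\bar S,\bar z)$. Its real oval $S=\bar z$ is the boundary of the fluid.
2. All periods of $S\,dz$ are imaginary (the Krichever–Boutroux condition).
3. The branch of $S$ coming from the drain is single-valued in the fluid cut along a graph $\Gamma_t$ of shocks. The function $\operatorname{Re}\int(S-\mathcal A)\,dz$, integrated from a branch point, vanishes on $\Gamma_t$ and is positive on both sides of it.

Condition 3 says that the shocks carry a positive line density. As in [4], they are followed to their junction just inside $D_t$. On the short boundary arc between them, $\bar z$ is the continuation of $S$ across a shock.

The pressure and the capacity $\mathcal C(t)$ are given by
$$p=-\tfrac12\operatorname{Re}\int_{\partial D_t}^z\partial_tS\,dz=-\tfrac12\log\frac{|z|}{\mathcal C(t)}+o(1),\qquad z\to\infty. \tag{4}$$

### C. Summary of results

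A *profile* is a function $Y=P\sqrt R$, where $P$ is a real polynomial and $R=(X-a)(X-b)(X-\bar b)$ with $a$ real and $\operatorname{Im}b>0$, such that
$$Y=X^{l+1/2}+X^{-1/2}+\kappa X^{-3/2}+\cdots \tag{5}$$
and $Y\,dX$ has imaginary periods.

Let $h=\operatorname{Re}\int_a^XY\,dX$. A profile is *admissible* if the level set $h=0$ contains arcs from $a$ to $b$ and to $\bar b$, free of zeros of $P$, with $h>0$ on both sides. Here the branch is cut along these arcs and along the skeleton $(-\infty,a]$.

**Theorem 1.** There are exactly $k$ profiles. For $k=1$ the profile is admissible. For $k\ge2$ there is an admissible profile with $a>0$ and another with $a<0$.

Put
$$\epsilon=\Big(\frac{\lambda|t|}{4\beta}\Big)^{\frac1{l+1}},\qquad \kappa_-=\frac{l+1}{2(l+2)}\Big[4^{-l-1}\binom{2l+2}{l+1}\Big]^{-\frac1{l+1}} .$$

**Theorem 2.** Let the critical domain be as in Sec. II A.

(a) For small $t<0$ there is exactly one classical flow whose domains increase to $D_0$.

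(b) Each admissible profile gives a weak solution for small $t>0$. It has a smooth Jordan boundary and two shocks. Divided by $\epsilon$, the shocks converge to the arcs of the profile.

(c) For these solutions, $\sigma$ and $\mathcal C$ are convergent power series in $\epsilon$ on each side of $t=0$. If $\kappa_+$ is the coefficient $\kappa$ of the profile, then
$$\log\frac{\mathcal C(t)}{\mathcal C(0)}=\pm\frac{(l+2)\lambda^2}{2(l+1)}\,\kappa_\pm\epsilon+O(\epsilon^2),\qquad \pm t>0. \tag{6}$$
Consequently
$$\lim_{t\downarrow0}\frac{\dot{\mathcal C}(t)}{\dot{\mathcal C}(-t)}=\frac{\kappa_+}{\kappa_-}. \tag{7}$$

(d) If $l=1$, there is $\delta>0$ such that, for $0<t<\delta$, no other curve with $\|\sigma\|<\delta$ satisfies conditions 1 and 2.

For $l=1$ we have $Y^2=X^3\pm2X+2\kappa_\pm$, and (7) is the ratio of the two values of $g_3$ in [1]. Every weak solution through a (2,3) cusp therefore has the ratio $\eta$, whose value $0.91522030388\ldots$ is computed in [1].

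## III. Self-similar weak solutions

### A. The curve before the cusp

Let $R=\prod(X-e_j)$ be real of degree $2g+1$, with $g=0$ or $1$. Define $q_n$ by $\prod(1-e_ju)^{-1/2}=\sum q_nu^n$. Let $P$ be the polynomial part of $X^{l+1/2}/\sqrt R$, which is the only choice compatible with (5). Then
$$Y=P\sqrt R=X^{l+1/2}-\sqrt R\sum_{n>l-g}q_nX^{l-g-n}. \tag{8}$$
The expression $\sqrt R\,[(l+\frac12)Y-XY']$ is a polynomial, so it is determined by its behaviour at infinity. This is the scaling identity of [1] for general $l$.

For $g=0$ and $R=X-a$, the coefficient of $X^{-1/2}$ in $Y$ is
$$-q_{l+1}=-4^{-l-1}\binom{2l+2}{l+1}a^{l+1}\le0 .$$
So (5) has no solution of genus zero.

Before the cusp we use the root $a<0$ of $q_{l+1}=1$, as in [7]. Then
$$(l+\tfrac12)Y-XY'=-\frac{l+1}{\sqrt{X-a}} .$$
Expanding at infinity shows that the coefficient of $X^{-3/2}$ is $\kappa_-$. The same equation shows that $P(a)\ne0$ and that $Y/X^{l+1/2}$ is strictly monotone on $(-\infty,a)$. Hence $P$ has no zeros on $(-\infty,a]$.

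### B. Elliptic curves after the cusp

For $g=1$, write $b=b_1+ib_2=|b|e^{i\theta}$. Expansion (5) holds exactly on the set
$$\mathcal M=\{(a,b):\ b_2>0,\ q_l=0,\ q_{l+1}=-1\}.$$
On $\mathcal M$ we have $\kappa=-q_{l+2}-q_1$ and
$$(l+\tfrac12)Y-XY'=(l+1)\frac{X-c}{\sqrt R},\qquad c=q_1-\frac{l+2}{l+1}\kappa . \tag{9}$$
At each root $e$ of $R$ this gives
$$e\,P(e)R'(e)=2(l+1)(c-e). \tag{10}$$
When $a=0$, we have $q_n=|b|^nL_n(\cos\theta)$, where $L_n$ is the Legendre polynomial.

**Lemma 1.** On $\mathcal M$, $P(b)\neq0$ and $P>0$ on the real axis. Moreover, either $a=c=0$ or $c/a>1$.

*Proof.* Equation (10) gives $P(b)\ne0$, and it gives $c=0$ if $a=0$. The reflection $(a,b)\mapsto(-a,-\bar b)$ preserves $\mathcal M$ and reverses the sign of $c$, so we may assume $a\ge0$. In terms of $u=1/X$, the function $V=Y/X^{l+1/2}$ satisfies
$$\frac{dV}{du}=(l+1)\frac{u^l(1-cu)}{\sqrt{\prod(1-e_ju)}},\qquad V(0)=1. \tag{11}$$

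If $a=0$, then $V\ge1$ for real $u$. Also $P(0)=q_{l-1}\neq0$, because $L_{l-1}$ and $L_l$ have no common zero.

If $a>0$, then $V(1/a)=0$ forces $c>a$. It follows that $V>0$ for $u<1/a$, and that $|V|$ increases strictly for $u>1/a$. Finally, $P(a)\ne0$ by (10) and $P(0)\ne0$ by (9).

In both cases the monic polynomial $P$ has no real zero. ∎

### C. The Krichever–Boutroux condition

Consider a variation of $R$ that preserves $q_l$ and $q_{l+1}$ to first order. Then $\sqrt R\,\delta Y$ is a polynomial and $\delta Y\sim\delta\kappa\,X^{-3/2}$. Therefore
$$\delta Y=\frac{\delta\kappa}{\sqrt R},\qquad \delta e=-\frac{2\,\delta\kappa}{P(e)R'(e)} .$$
So $(q_l,q_{l+1},\kappa)$ has a nonsingular Jacobian along $\mathcal M$. Thus $\mathcal M$ is a smooth curve with local coordinate $\kappa$, and $da/d\kappa<0$ by Lemma 1.

If $q_l=q_{l+1}=q_{l+2}=0$, the polynomial $\sqrt R\,[(l+\frac12)Y-XY']$ vanishes at infinity, which forces $R=X^3$. By homogeneity it follows that on $\mathcal M$
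$$\max|e_j|\le C(1+|\kappa|)^{1/(l+2)} .$$
The point $b$ cannot reach the real axis, since that would give a genus zero solution of (5). Hence $\kappa$ maps each component of $\mathcal M$ bijectively onto $\mathbb R$.

By (9), $c\to\mp\infty$ as $\kappa\to\pm\infty$, and $a$ has the sign of $c$. So each component contains exactly one point with $a=0$. Let $\theta_1<\dots<\theta_l$ be the zeros of $L_l(\cos\theta)$ in $(0,\pi)$. By interlacing, $L_{l+1}(\cos\theta_j)$ has sign $(-1)^j$. There are therefore $k$ components, labelled by $\theta_1,\theta_3,\dots,\theta_l$.

Now cut the plane along $(-\infty,a]$, $[a,b]$ and $[a,\bar b]$, with $\sqrt R>0$ on $(a,\infty)$. Let $f$ be a real polynomial divided by $\sqrt R$. At infinity, $\int_a^Xf$ is a real constant plus a real series in odd powers of $X^{1/2}$. Evaluating its real part on the skeleton shows that the constant equals $2\operatorname{Re}\int_a^bf$.

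The Krichever–Boutroux condition is $I=0$, where
$$I=2\operatorname{Re}\int_a^bY\,dX,\qquad \frac{dI}{d\kappa}=\int_a^\infty\frac{dX}{\sqrt R}>0. \tag{12}$$
This derivative is at least a constant times $(1+|\kappa|)^{-1/(2l+4)}$, so $I$ increases from $-\infty$ to $\infty$ on each component. This proves that there are exactly $k$ profiles. It also proves that each is a nondegenerate solution of $q_l=0$, $q_{l+1}=-1$, $I=0$.

Integrating (9) gives
$$\nu\int_a^XY\,dX-XY=(l+1)\Phi,\qquad \Phi=\int_a^X\frac{(s-c)\,ds}{\sqrt{R(s)}} . \tag{13}$$
Comparing constant terms at infinity,
$$\nu I=(l+1)\int_a^\infty\Big(\frac{s-c}{|s-b|}-1\Big)\frac{ds}{\sqrt{s-a}} . \tag{14}$$
In particular, $c\ge b_1$ implies $I<0$.

### D. Anti-Stokes lines

For a profile, $h$ and $G=\operatorname{Re}\Phi$ are defined up to a common sign. Both vanish at $a,b,\bar b$ and on the skeleton. The functions $|h|$ and $|G|$ are continuous and subharmonic in the plane. Near infinity we take the branch with $G\sim2\operatorname{Re}\sqrt X$.

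The level set $h=0$ is a graph with no cycles, by the maximum principle. Its vertices are $a,b,\bar b$, of degree three, and possibly zeros of $P$, of degree at least four. It has one end at infinity in each of the $2l+3$ directions with $\cos(\nu\arg X)=0$.

**Lemma 2.** Suppose a region symmetric under conjugation contains $a,b,\bar b$, and the level set leaves it through exactly five exits, counting ends at infinity. Then the profile is admissible.

*Proof.* Each tree in the region has $2+\sum(\deg-2)$ exits, summed over its vertices. Five exits therefore allow only one tree, with no vertices other than $a,b,\bar b$. Conjugation fixes its middle vertex, which must be $a$. So $a$ is joined to $b$ and to $\bar b$.

Since $P>0$ on $(a,\infty)$, we have $h>0$ between these two arcs near $a$. The sign persists along each arc because $Y\ne0$ there. It is the same on the other side, since $Y$ changes sign across a cut. ∎

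For $l=1$ the whole plane is such a region. For $l\ge3$ we bound a region by two rays. Integrating (13) along a ray gives
$$\frac{h(xe^{i\vartheta})}{x^\nu}=\frac{\cos\nu\vartheta}{\nu}+(l+1)\int_x^\infty G(se^{i\vartheta})\frac{ds}{s^{\nu+1}} . \tag{15}$$
Thus $h>0$ on any ray where $\cos\nu\vartheta>0$ and $G>0$. To locate the zeros of $G$ we use a convex hull property familiar from sets of minimal capacity [12].

**Lemma 3.** The zero set of $G$ lies in the half-strip $\operatorname{conv}\{a,b,\bar b\}+(-\infty,0]$.

*Proof.* Near infinity the zero set is the negative axis. Take a non-horizontal line that touches the zero set and has all of it on its left. Let $X^\sharp$ denote reflection in this line.

To the right of the line, $U=|G(X)|-|G(X^\sharp)|$ is superharmonic and $O(|X|^{1/2})$, and it vanishes on the line. It is positive at mirror images of distant points of the skeleton. By the Phragmén–Lindelöf principle and Hopf's lemma, $U$ grows at least linearly along the normal at a contact point.

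If the contact point were not a branch point, $G$ would be harmonic near it, and $U$ would vanish to second order along the normal. So every such line passes through $a$, $b$ or $\bar b$. ∎

### E. Position of the branch points

For the rest of Sec. III, $l\ge3$. Write $\alpha_e=\arg(s-e)$.

**Lemma 4.** On the part $a\ge0$ of the component labelled $\theta_1$, we have $\theta<2\pi/(l+1)$. If also $c\le b_1$, then $\theta<5\pi/(4\nu)$.

*Proof.* Suppose $\theta\le\pi/2$. Since $Y(b)=0$, integrating (11) along the ray through $b$ gives
$$(l+1)\int_b^\infty\frac{(s-c)\,ds}{s^\nu\sqrt{R(s)}}=-1. \tag{16}$$
The integrand has phase $\psi-(l+1)\theta$, where $\psi=\alpha_c-\frac12(\alpha_a+\alpha_{\bar b})$. On the ray, $\theta\le\alpha_a\le\alpha_c<\pi$, and $\alpha_{\bar b}$ decreases from $\pi/2$ to $\theta$.

If $c\le b_1$, then $\alpha_c\le\alpha_{\bar b}$ on the whole ray. If $c>b_1$, then $\alpha_c-\alpha_{\bar b}$ starts positive and can vanish only where $s,c,\bar b$ are collinear, which happens at most once. In either case the ray splits into an initial part with $\alpha_c\ge\alpha_{\bar b}$ and a terminal part with $\alpha_c\le\alpha_{\bar b}$; one of them may be empty. Let $\alpha_*$ be the value of $\alpha_{\bar b}$ at the dividing point. Then
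$$0\le\psi\le\pi-\tfrac12(\theta+\alpha_*)\ \ \text{(initial part)},\qquad |\psi|\le\tfrac12(\alpha_*-\theta)\ \ \text{(terminal part)}.$$
So $\psi$ lies in an interval of length $\pi-\theta$ that contains $0$.

If $(l+1)\theta=2\pi$, the integral in (16) therefore cannot be negative. At $a=0$, Bruns' inequality [14] gives $\theta_1<\pi/(l+\frac12)<2\pi/(l+1)$. The first claim follows by continuity.

If $c\le b_1$, then $|\psi|<\pi/4-\theta/2$ for $s\neq b$. Equation (16) then requires $(l+1)\theta-\pi<\pi/4-\theta/2$, which is the second claim. ∎

### F. Two admissible profiles

*The component $\theta_l$.* At $a=0$ we have $c=0>b_1$, so $I<0$ by (14). The profile has larger $\kappa$, hence $a<0$. This component is the mirror image of the component $\theta_1$, so Lemma 4 gives
$$\theta>\vartheta:=\pi-\frac{2\pi}{l+1}\ge\frac\pi2 .$$
The half-strip of Lemma 3 lies in the convex sector $|\arg X|>\vartheta$. Thus $G>0$ on the two bounding rays and at the origin.

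Since $\cos\nu\vartheta=\sin\frac{\pi}{l+1}>0$, formulas (15) and (13) give $h>0$ there as well. The sector contains exactly five ends, in the directions $\pi$, $\pi\pm\pi/\nu$ and $\pi\pm2\pi/\nu$. Lemma 2 applies.

*The component $\theta_1$.* We first show that $I>0$ at $a=c=0$. Rescale the integral in (14) to $|b|=1$. Put $s=\tan^2(\varphi/2)$, $m=\cos^2(\theta_1/2)$ and $\varrho=\sqrt{1-m\sin^2\varphi}$. Then
$$\frac{s\,ds}{\sqrt R}=d\big(2\varrho\sqrt s\big)+\Big(\frac1\varrho-2\varrho\Big)d\varphi .$$
So the integral equals $2(\mathsf K-2\mathsf E)$, where $\mathsf K,\mathsf E$ are the complete elliptic integrals with parameter $m$.

Interlacing gives $\cos\theta_1\ge\sqrt{3/5}$, so $m>7/8$. By the standard bound $\mathsf K\ge\log(4/\sqrt{1-m})$ [15] and the Cauchy–Schwarz inequality,
$$\mathsf K>\tfrac72\log2>\tfrac{3\pi}4>\pi\sqrt{1-m/2}\ge2\mathsf E .$$
Thus $I>0$ at $a=0$, and the profile has $a>0$. Lemma 1 and (14) give $0<a<c<b_1$. By Lemma 4 we can choose $\vartheta$ with
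$$\max\Big(2\theta,\frac{3\pi}{2\nu}\Big)<\vartheta<\frac{5\pi}{2\nu} .$$

We claim that $G>0$ on the open ray $\arg X=\vartheta$. Lemma 3 covers the part with $\operatorname{Im}X>b_2$. The rest lies in the quadrant $\operatorname{Re}s<b_1$, $\operatorname{Im}s>0$. There $\alpha_a\le\alpha_c$ and
$$2\alpha_c\le2\arg(s-b_1)\le\arg\big((s-b_1)^2+b_2^2\big)=\alpha_b+\alpha_{\bar b}<2\pi .$$
Hence
$$\tfrac12\alpha_c-\pi<\arg\Phi'=\alpha_c-\tfrac12(\alpha_a+\alpha_b+\alpha_{\bar b})<0 . \tag{17}$$
So $G$ increases upwards throughout the quadrant. On its lower edge, $G$ vanishes on the skeleton, increases on $(a,c)$ and decreases on $(c,b_1)$. Put $x_1=b_1-\sqrt3\,b_2$. There are two cases.

- **Case $c\le x_1$.** On the segment from $x_1$ to $b$ we have $0\le\alpha_a\le\alpha_c\le\pi/6$, $\alpha_b=7\pi/6$ and $\pi/2<\alpha_{\bar b}<\pi$. So $\arg\Phi'+\pi/6\in(-3\pi/2,-\pi/2)$, and $G$ decreases along the segment to $G(b)=0$. Thus $G\ge0$ on the segment, and hence on $(-\infty,x_1]$. The ray lies above this broken line, so $G>0$ on it.

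- **Case $c>x_1$.** From a point of the ray at height $y\le b_2$, descend to the real axis along a line of inclination $\pi/3$. The foot is $x'=y(\cot\vartheta-1/\sqrt3)$. If $\vartheta\ge\pi/3$, then $x'\le0$. Otherwise
$$\cot\vartheta=\cot\tfrac\vartheta2-\frac1{\sin\vartheta}\le\cot\theta-\frac2{\sqrt3},$$
so $x'\le x_1$. In either case $x'<c$. Hence $G(x')\ge0$, and $\alpha_c\ge\pi/3$ on the segment. By (17), $|\arg\Phi'+\pi/3|<\pi/2$, so $G$ increases along the segment towards the ray.

This proves the claim, and (15) gives $h>0$ on the ray. The level set leaves the sector $|\arg X|<\vartheta$ through four ends at infinity and, along the skeleton, through the origin. Lemma 2 applies, and Theorem 1 is proved.

## IV. Beyond the cusp: arbitrary analytic domains

### A. Gluing equations

We treat $t<0$ (with $g=0$) and $t>0$ (with $g=1$) together. Write $t=\hat t\,\epsilon^{l+1}$, where $\hat t=\pm4\beta/\lambda$. For the construction we take $\rho$ slightly larger than in Sec. II, and we take for $\Delta$ a smaller disc $|\zeta|<r_0$.

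Let $R=\prod(X-e_j)$ be real and close to the corresponding polynomial of Sec. III. Put $R_\epsilon=\prod(X-\epsilon e_j)$. We replace $\Delta$ by the Riemann surface of $\sqrt{R_\epsilon}$ over $|X|\le r_0^2$, which we call the inner piece. The reflection extends to it by $(X,\sqrt{R_\epsilon})\mapsto(\bar X,-\overline{\sqrt{R_\epsilon}})$.

We look for
$$z=z_0+\epsilon^{l+1}v,\qquad S=z^*,$$
so that the curve is automatically real. The unknown $v$ lies in the real Banach space of functions holomorphic in $E$, Hölder continuous of exponent $1/2$ up to $\partial E$, with at most a simple pole at infinity. Fourier projections are bounded in this norm.

*Conservation of moments.* Near $z_0(\{|w|=\rho\})$ let $\mathsf S=S_0\circ z_0^{-1}$. On $|w|=\rho$ put $F=\epsilon^{-l-1}(S-\mathsf S(z))$, which is analytic in $(\epsilon,v)$. We require
$$F\text{ has only negative powers of }w,\qquad \operatorname{Re}\frac1{2\pi i}\oint F\,dz=\hat t. \tag{18}$$

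*Regularity on the inner piece.* On $\partial\Delta$ write $v=\sum v_n\zeta^n$. Let $[\,\cdot\,]_-$ keep the negative powers of $\zeta$, and $[\,\cdot\,]_+$ the others. Split functions into even and odd parts in $\zeta$. By (2), $z$ extends to the inner piece if
$$[v_{\rm ev}]_-=0,\qquad \Big[\frac{v_{\rm od}}{\sqrt{R_\epsilon}}\Big]_-=\epsilon^{-l-1}\Big[\frac{\zeta B_0}{\sqrt{R_\epsilon}}\Big]_- . \tag{19}$$
The coefficient of $X^{-m}$ in $\zeta B_0/\sqrt{R_\epsilon}$ is real, and equals $\beta q_{l-g+m}\epsilon^{l-g+m}$ plus higher powers of $\epsilon$. So (19) is analytic at $\epsilon=0$, with one exception. For $g=1$, the real part of its $X^{-1}$ component has a simple pole, and we multiply that one equation by $\epsilon$.

When (19) holds, $Sdz$ is holomorphic on the inner piece. Its integrals over $|w|=\rho$ and $|w|=1/\rho$ then agree, and by reflection they are imaginary. The same is true of $S_0\,dz_0$. So the integral in (18) is itself real.

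*The period condition.* On the inner piece,
$$z=A+B\sqrt{R_\epsilon},\qquad S=\bar A-\bar B\sqrt{R_\epsilon},$$
where $A=[z_{\rm ev}]_+$, $B=[z_{\rm od}/\sqrt{R_\epsilon}]_+$, and the bar conjugates Taylor coefficients in $X$. For bounded $Z$,
$$A(\epsilon Z)=\epsilon Z+O(\epsilon^2),\quad A'(\epsilon Z)=1+O(\epsilon),\quad B(\epsilon Z)=-\epsilon^{l-g}\big(\beta P(Z)+O(\epsilon)\big), \tag{20}$$
with remainders analytic in $(\epsilon,v,R)$.

Up to an exact form, $S\,dz=-(B\bar A'+\bar BA')\sqrt{R_\epsilon}\,dX$, and the bracket has real coefficients. For $g=1$, the periods around $[\epsilon a,\epsilon b]$ and $[\epsilon a,\epsilon\bar b]$ are therefore conjugate up to sign. After division by $2\beta\epsilon^\nu$, condition 2 becomes one analytic equation
$$I(R)+O(\epsilon)=0. \tag{21}$$

Finally, we fix the parametrization by $\operatorname{Re}v_0=0$. For $g=0$ we also require $\operatorname{Im}v_1=0$.

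### B. Solution of the gluing equations

At $\epsilon=0$ the system consists of (18), with $F=v^*-\mathsf S'(z_0)v$ and $dz=dz_0$, together with
$$v_n=0\ \ (n\le-2),\qquad \operatorname{Im}v_{-1}=\operatorname{Re}v_0=\operatorname{Im}v_1=0, \tag{22}$$
$$\operatorname{Re}v_{-1}=\beta q_{l+1},\qquad\text{and, if }g=1,\qquad q_l=I=0. \tag{23}$$

**Lemma 5.** The linear operator given by the left sides of (18) and (22) is an isomorphism. The solution has $v_{-1}=-\lambda\hat t/4$.

*Proof.* Consider the map sending $v$ to $[v]_-$ and to the nonnegative powers of $w$ in $v^*|_{|w|=\rho}$. It is onto, by Cauchy integrals, and its kernel is $\mathbb Cw$. So it has real index $2$. The term $\mathsf S'v$ is compact, because $|w|=\rho$ is interior to $E$. We have omitted one real equation, for $\operatorname{Re}v_{-1}$, and added three. The index is therefore zero.

Let $v$ be a solution, and put $\omega=v^*dz_0-v\,dS_0$. By (22), $\omega$ is holomorphic at $w=1$. On $|w|=\rho$ it equals $F\,dz_0$, so it extends outwards with at most a simple pole at infinity. Since $\omega^*=-\omega$, we get $\omega=\hat t\,dw/w$. Evaluation at $\zeta=0$ gives $-4v_{-1}=\lambda\hat t$.

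Now let $\hat t=0$. Then $v_{-1}=0$ and $\omega=0$. So $u=(v/z_0')\partial_w$ satisfies $u^*=u$, and it extends to a meromorphic vector field on the sphere. It vanishes at $0$ and $\infty$, and its only possible pole is a simple one at $w=1$.

Write $u=(u_{-1}\zeta^{-1}+u_0+\cdots)\partial_\zeta$. Symmetry makes $u_{-1}$ real and $u_0$ imaginary. Since $v_0=2u_{-1}$, (22) gives $u_{-1}=0$. Then $v_1=2u_0$, so $u_0=0$. A holomorphic vector field on the sphere with three zeros vanishes. Hence the operator is injective. ∎

Equations (23) now read $q_{l+1}=1$ for $g=0$, and $q_{l+1}=-1$, $q_l=I=0$ for $g=1$. Section III provides nondegenerate solutions of both. The linearization of the full system is triangular, with invertible diagonal blocks. The analytic implicit function theorem gives a solution $(v,R)$, analytic in $\epsilon$.

Away from the cusp, $z_0'\ne0$. We can therefore reparametrize the curve analytically as a graph $(z_0,S_0+\sigma)$ on the smaller domain of Sec. II B. By (18), $\sigma$ has the required behaviour at infinity.

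### C. The boundary and the shocks

Put $x=(z+S)/2$ and $y=(z-S)/2i$. On $\partial\Delta$ both $z$ and $x$ are close to $X$, so each is a two-sheeted covering of a fixed disc. This gives (3), and also an equation $(y-\mathsf a(x))^2=\mathsf b(x)$ with real holomorphic $\mathsf a,\mathsf b$.

By (20), the two points over $\epsilon Z$ have $X$-coordinates differing by $O(\epsilon^{l+1/2})$. Moreover $(\bar A-A)'=O(\epsilon)$. Taking the difference of $S-z$ at these two points gives
$$\epsilon^{-2l-1}\mathcal B(\epsilon Z)\to4\beta^2P^2R(Z),\qquad \epsilon^{-2l-1}\mathsf b(\epsilon Z)\to-\beta^2P^2R(Z), \tag{24}$$
where $P,R$ are now those of Sec. III. The convergence is locally uniform away from the roots of $R$, hence everywhere by the maximum principle.

By Rouché's theorem, (24) accounts for all $2l+1$ zeros of $\mathcal B$ and of $\mathsf b$ in the disc. Each covering has exactly $2g+1$ branch points, by the Riemann–Hurwitz formula. These are the simple zeros near the points $\epsilon e_j$, and all other zeros have even multiplicity.

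Since $P\ne0$ on $(-\infty,a]$, the real arc $y=\mathsf a\pm\sqrt{\mathsf b}$ is smooth and embedded. Away from the cusp, $z$ is $C^1$-close to $z_0$. So the real oval is a smooth Jordan curve, and it bounds a domain $D_t$.

*Before the cusp.* For $g=0$, the oval divides the surface into two discs. On the one containing the drain, $z$ has one simple pole and is injective on the boundary, so it is conformal. The form $\partial_tS\,dz$ is holomorphic in the fluid, is imaginary along the boundary, and behaves as $dz/z$ at infinity. This is the Darcy law.

For uniqueness we use the Baiocchi transform, as in [13]. For a classical flow increasing to $D_0$, set $U=-2\int_t^0p\,dt'$, extending $p$ by zero. Then
$$U\ge0,\qquad U|_{D_t}=0,\qquad \Delta U=2\chi_{D_0\setminus D_t},\qquad U=|t|\log|z|+O(1).$$
For two such flows, $(U-\tilde U)^+$ is subharmonic, bounded and zero on $D_t$, so it vanishes. Exchanging the two flows proves Theorem 2(a).

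*After the cusp.* For $g=1$, the branch $S=\bar z$ lies on different sheets on the two sides of the finger at $|z|=r$. So the finger, which is simply connected, contains a branch point. It is not on the boundary, where $dz\neq0$. After division by $\epsilon$ the finger collapses to the real axis, so this branch point is the one near $\epsilon a$.

By condition 2, $\operatorname{Re}\int\sqrt{\mathcal B}\,dz$ vanishes at all three branch points. By (24) it converges, after scaling, to a positive multiple of $h$. Both arcs of the profile therefore persist as level lines. Away from their ends this follows from $\nabla h\ne0$. Near each end $e$, the function $(\int_e\sqrt{\mathcal B}\,dz)^{2/3}$ is a conformal coordinate in which the level set consists of three straight rays. The sign on each side persists as well.

Cut along these two arcs, and from their junction leftwards inside the finger. This makes $S$ single-valued and verifies condition 3. Theorem 2(b) follows.

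### D. Capacity

In our parametrization, the form in (4) is $\omega=\partial_tS\,dz-\partial_tz\,dS$. It extends to $|w|\ge\rho$ on replacing $S$ by $\epsilon^{l+1}F$, and to $|w|\le1/\rho$ by reflection. It is analytic in $\epsilon$, and hence so is $\mathcal C$.

Write $v=v^{(0)}+\epsilon v^{(1)}+\cdots$. Since $l+1\ge2$,
$$\omega=\frac{dw}w+\epsilon\,\omega_1+O(\epsilon^2),\qquad \omega_1=\frac{l+2}{(l+1)\hat t}\big(v^{(1)*}dz_0-v^{(1)}dS_0\big).$$
The residues at $0$ and $\infty$ do not depend on $\epsilon$, so $\omega_1$ is holomorphic there. To find its pole at $w=1$, rewrite (19) as
$$\epsilon^{l+1}v_{\rm od}=\Big(\zeta B_0-\sqrt{R_\epsilon}\Big[\frac{\zeta B_0}{\sqrt{R_\epsilon}}\Big]_+\Big)+\epsilon^{l+1}\sqrt{R_\epsilon}\Big[\frac{v_{\rm od}}{\sqrt{R_\epsilon}}\Big]_+ .$$
For $m\ge2$, the coefficient of $\zeta^{1-2m}$ is $O(\epsilon^{l+m})$ in the first term, by homogeneity, and $O(\epsilon^{l+m+1})$ in the second. For $m=2$, (8) shows that it equals $-\beta\kappa_\pm\epsilon^{l+2}+O(\epsilon^{l+3})$. Thus $v^{(1)}=-\beta\kappa_\pm\zeta^{-3}+O(\zeta^{-1})$.

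So the only singularity of $\omega_1$ is a double pole, with leading term $\pm\frac{l+2}{l+1}\lambda\kappa_\pm\zeta^{-2}d\zeta$. Therefore
$$\omega_1=\mp\frac{(l+2)\lambda^2}{2(l+1)}\,\kappa_\pm\,d\,\frac{w+1}{w-1}.$$
The real part of $(w+1)/(w-1)$ is $0$ on the unit circle and $1$ at infinity. Also $z=z_0(1+O(\epsilon^2))$ near infinity. Substitution in (4) gives (6). The series converges, so it may be differentiated in $t$, which gives (7).

### E. Uniqueness at the (2,3) cusp

Let $l=1$, and return to the domain $E$ of Sec. II B.

**Lemma 6.** Let $\sigma_n\ne\tilde\sigma_n$ be real curves at times $t_n,\tilde t_n$, both tending to zero in norm. Put $\delta_n=\|\sigma_n-\tilde\sigma_n\|$. Along a subsequence,
$$\frac{t_n-\tilde t_n}{\delta_n}\to\tau,\qquad \frac{\mathcal B_n-\tilde{\mathcal B}_n}{\delta_n}\to-\frac{4\beta}\lambda\mu+(2\beta\lambda\tau+C\mu)z+O(z^2), \tag{25}$$
locally uniformly in $z$. Here $(\tau,\mu)\ne(0,0)$ is real, and $C$ depends only on the critical curve.

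*Proof.* The functions $\mathcal A$ and $\mathcal B$ are the even part of $S$ and the square of its odd part with respect to $\sqrt z$. By the maximum principle, $\sigma_n-\tilde\sigma_n$ near $\partial\Delta$ is controlled by its values on $|z|=3r/4$. Near $|w|=1/\rho$, each graph is the mirror image of the graph near $|w|=\rho$, and this reflection depends analytically on $\sigma$.

So $\delta_n$ is comparable to the supremum of $|\sigma_n-\tilde\sigma_n|$ over a fixed compact subset of $E$. By Montel's theorem, a subsequence of $(\sigma_n-\tilde\sigma_n)/\delta_n$ converges to some $\hat\sigma\not\equiv0$.

Put $\omega=\hat\sigma\,dz_0$. Linearizing the reality condition gives $\omega^*=-\omega$, so $\omega$ extends to the sphere with $\Delta$ removed. Near the cusp, $\hat\sigma=\hat{\mathcal A}+\hat{\mathcal B}/(2\sqrt{\mathcal B_0})$ with holomorphic $\hat{\mathcal A},\hat{\mathcal B}$. Thus $\omega$ has at most a double pole at $w=1$, with no residue. Consequently
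$$\omega=\tau\frac{dw}w+\mu\,d\,\frac{w+1}{w-1},$$
with real $\tau,\mu$, not both zero. Expanding in $\sqrt z$ gives (25). ∎

*Scaling limit.* Take any sequence of curves satisfying conditions 1 and 2, with $t>0$ and $\|\sigma\|\to0$. Lemma 6 with $\tilde\sigma=0$ gives
$$\|\sigma\|=O(t+|\mathcal B(0)|),\qquad \mathcal B'(0)=2\beta\lambda t+O(|\mathcal B(0)|)+o(\|\sigma\|).$$
Let $\epsilon_1=\max(\epsilon,|\mathcal B(0)|^{1/3})$. Then $\|\sigma\|=O(\epsilon_1^2)$, and along a subsequence
$$\epsilon_1^{-3}\mathcal B(\epsilon_1Z)\to4\beta^2(Z^3+2\tau_1Z+2\kappa),\qquad \tau_1=\lim\frac{\epsilon^2}{\epsilon_1^2},\quad(\tau_1,\kappa)\ne(0,0).$$

At this scale $\mathcal A(z)=z+O(\epsilon_1^2)$. In the variables $Z$ and $\epsilon_1^{-3/2}(S-\mathcal A)$, the reflection therefore converges to conjugation of the first and minus conjugation of the second. Hence $\kappa$ is real.

The limiting cubic has one real root and a complex pair, all simple, so condition 2 passes to the limit. If $\tau_1=0$, the scaling identity gives $\frac52I=3\kappa\int_a^\infty dZ/\sqrt R\ne0$ for this cubic $R$, which is impossible. So $\tau_1>0$, and Theorem 1 gives
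$$\epsilon^{-3}\mathcal B(\epsilon Z)\to4\beta^2R(Z),\qquad R=Z^3+2Z+2\kappa_+ .$$

*Comparison.* If Theorem 2(d) failed, there would be two such sequences of distinct curves at equal times. In (25) we would then have $\tau=0$ and $\mu\ne0$. Over a fixed $Z$-cycle around $[a,b]$,
$$\oint\big(\sqrt{\mathcal B_n}-\sqrt{\tilde{\mathcal B}_n}\big)dz=\oint\frac{(\mathcal B_n-\tilde{\mathcal B}_n)\,dz}{\sqrt{\mathcal B_n}+\sqrt{\tilde{\mathcal B}_n}}=-\frac{\mu\,\delta_n}{\lambda\sqrt\epsilon}\Big(\oint\frac{dZ}{\sqrt R}+o(1)\Big).$$
The left side is imaginary by condition 2. The last period has nonzero real part by (12). This contradiction completes the proof of Theorem 2.

### F. Simultaneous cusps

Theorem 2 also holds for several cusps of the same type, at points $w_1=1,\dots,w_N$, with the same profile used at each. In (6), $\lambda^2\epsilon$ is replaced by $\sum\lambda_j^2\epsilon_j$, so (7) is unchanged. Each cusp has its own frame, its own constants $\lambda_j,\beta_j,\epsilon_j$, and its own equations (19) and (21). Three changes are needed in the proof.

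*Existence.* We rotate the $j$-th disc about the origin by an unknown angle $s_j\epsilon_1^{l+1}$, with $s_1=0$. We write $v$ as a function holomorphic for $|w|>1/\rho$ plus one Cauchy integral for each disc, and rotate each integral with its disc. The equations are then analytic in the $s_j$.

At $\epsilon_1=0$, conditions (22) at $w_j$ apply to $v+is_jwz_0'$. Each extra cusp lowers the index by one and supplies one unknown $s_j$. The argument of Lemma 5 shows that $u+is_jw\partial_w$ vanishes at $w_j$. Hence $u$ is holomorphic and vanishes at $0,1,\infty$, so $u=0$ and all $s_j=0$.

*Capacity.* The form $\omega_1$ has a double pole at each $w_j$. It has no residues, because $S\,dz$ has zero integral around each disc. The contributions to (6) therefore add.

*Uniqueness.* The limit in Lemma 6 contains a term $\mu_j\,d\frac{w+w_j}{w-w_j}$ for each cusp. In the scaling step we use the largest $|\mathcal B_j(0)|$, and exclude $\tau_1=0$ at the cusp where it is attained. In the comparison step we use a cusp with $\mu_j\ne0$.

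As a check, take the hypotrochoid $z_0=r_c(w+\frac12w^{-2})$. It has three cusps, with $\lambda^2=2/(3r_c)$ and $\beta=r_c\lambda^3/2$. For $t<0$, (6) gives $\mathcal C(t)-r_c\sim-\sqrt{|t|/2}$, in agreement with the exact solution in [1].

## V. Discussion

The self-similar solution of [1] is the leading term of an exact weak solution for every analytically parametrized domain with (2,3) cusps. The global shape enters the leading singularity of the capacity only through the constants $\lambda$ and $\beta$. They appear in the same way before and after the cusp, which is why the ratio $\eta$ is universal.

At higher cusps, reality, imaginary periods and positivity of the shock density no longer select one flow. There is a solution whose junction advances beyond the cusp and another whose junction retreats. Choosing between them requires information about the regularization.

Our results are local in time and concern the branching that occurs at a boundary cusp. The conjecture of [1] also mentions later branchings of existing shocks, which we have not treated. For $k\ge3$ we have not decided whether the remaining $k-2$ profiles are admissible, and we have not classified solutions of higher genus.
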